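\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainquestion}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\LL{\mathcal{L}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\bfK{\mathbf{K}}
\def\om{\omega}
\def\BFA{\mathsf{BFA}}
\def\Col{\mathrm{Col}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Uncountable structures in generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which models of set theory can be the ones containing a copy of a generically presentable structure. Knight, Montalb\'an, and Schweber, and independently Kaplan and Shelah, showed that a forcing presents a countable structure with no copy in the ground model exactly when it makes $\om_2$ countable. We show that for every sentence $\psi$ of $\LL_{\kappa^+\om}$, some generically presentable structure has a copy in an outer model $W$ exactly when $\psi$ has a model in $W$ or $\kappa$ has cardinality at most $\aleph_1$ in $W$. This yields an exact dichotomy for structures of every size; from $\aleph_2$ on, the dividing line is given by cardinal preservation and the bounded forcing axiom. In particular, every atomless forcing presents a structure with no copy in the ground model. Finally, for weakly homogeneous forcings, we obtain such a failure for true isomorphism in place of potential isomorphism.
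\end{abstract}

\maketitle

\section{Introduction}

A set that lies in every generic extension of $V$ by a given forcing lies in $V$ (Solovay \cite{Sol70}). For isomorphism types the matter is more delicate, since different extensions may hold different copies of one structure. Knight, Montalb\'an, and Schweber \cite{KMS16} came to this problem from computable structure theory, and Kaplan and Shelah \cite{KS16} came to it from a question of Zapletal. Both papers treat structures that are countable in the extension. Here we allow structures of any size.

As in \cite{KMS16}, two structures are \emph{copies} of each other if they become isomorphic once they are made countable. This is the same as $\LL_{\infty\om}$-equivalence. An \emph{outer model} is a transitive model of ZFC extending $V$, with the same ordinals; the reader may take $V$ to be countable, or consider only generic extensions. All languages belong to $V$.

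\begin{definition}
Let $\PP$ be a forcing and $\lambda$ an infinite cardinal of $V$, and let $\A$ be a structure in an outer model $W$. We say that $\A$ is \emph{generically presented by $\PP$ in size $\lambda$} if, for every $G$ that is $\PP$-generic over $W$, the model $V[G]$ contains a copy of $\A$ whose domain and language have cardinality at most $|\lambda|$ there. We call $\A$ \emph{generically presentable} if this holds for some $\PP$ and $\lambda$.
\end{definition}

For $\lambda=\aleph_0$, this is the notion studied in \cite{KMS16}, where the following dichotomy is the main theorem. See also \cite[Corollary 4.3]{KS16} and the recent survey \cite[Section 3]{Sha26}.

\begin{theorem}[Knight--Montalb\'an--Schweber; Kaplan--Shelah]\label{old}
\leavevmode
\begin{enumerate}
\item If $\A$ is generically presented in size $\aleph_0$ by a forcing that leaves $\om_2$ uncountable, then $V$ contains a copy of $\A$ of cardinality at most $\aleph_1$.
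\item Some structure with no copy in $V$ is generically presented in size $\aleph_0$ by every forcing that makes $\om_2$ countable.
\end{enumerate}
\end{theorem}

\begin{mainquestion}
Which classes of outer models can be the class of those containing a copy of a generically presentable structure? In particular, for which $\PP$ and $\lambda$ must a structure presented by $\PP$ in size $\lambda$ have a copy in $V$?
\end{mainquestion}

Two restrictions are known. The Scott sentence of a generically presentable structure lies in $V$, say with hereditary cardinality $\kappa$. So the outer models with a copy are those in which a certain sentence of $\LL_{\kappa^+\om}$ has a model. By Theorem \ref{old}(1), they include every model in which $|\kappa|\le\aleph_1$. Our main theorem says that there are no other restrictions.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal and $\psi$ a sentence of $\LL_{\kappa^+\om}$ in $V$. There is a generically presentable structure $\A$, in a finite language, such that the following are equivalent for every outer model $W$:
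\begin{enumerate}
\item $W$ contains a copy of $\A$;
\item $W$ contains a copy of $\A$ of cardinality $|\kappa|$;
\item in $W$, either $\psi$ has a model or $|\kappa|\le\aleph_1$.
\end{enumerate}
Moreover, $\A$ is generically Muchnik equivalent to a structure $\B\in V$ of cardinality $\kappa$.
\end{theorem}

(The last sentence means that, once $\kappa$ is made countable, every copy of either structure with domain $\om$ computes a copy of the other.)

Theorem \ref{old}(2) is the case where $\kappa=\aleph_2$ and $\psi$ is contradictory. Because the structure is no larger than the sentence, we obtain an exact dichotomy at every cardinal. Let $\BFA_\lambda(\PP)$ be the bounded forcing axiom: given a condition $p$ and $\lambda$ maximal antichains of the Boolean completion of $\PP$, each of size at most $\lambda$, some filter contains $p$ and meets them all.

\begin{theorem}\label{dichotomy}
Let $\PP$ be a forcing, let $\lambda$ be an infinite cardinal, and put $\mu=\max(\lambda^+,\aleph_2)$. The following are equivalent:
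\begin{enumerate}
\item for every $p\in\PP$, every structure generically presented by $\PP\restriction p$ in size $\lambda$ has a copy in $V$;
\item $\PP$ forces $|\lambda|<|\mu|$, and if $\lambda\ge\aleph_2$, then $\BFA_\lambda(\PP)$ holds.
\end{enumerate}
\end{theorem}

For $\lambda=\aleph_0$ this is Theorem \ref{old}, and the case $\lambda=\aleph_1$ follows quickly from that theorem. The new range is $\lambda\ge\aleph_2$. It contains counterexamples for forcings that collapse nothing.

\begin{corollary}\label{every}
Every atomless forcing $\PP$ generically presents, in size $\max(\aleph_2,2^{|\PP|})$, a structure with no copy in $V$.
\end{corollary}

In Section \ref{axioms}, we also compute the least size of such a structure for Cohen forcing, characterize Martin's axiom, and sharpen the answer given in \cite{KMS16} to a question of Slaman.

For uncountable structures, ``copy'' has a second reasonable meaning: one may ask for an isomorphism that exists without any further collapsing. Zapletal's question then has a negative answer for a large class of forcings, including Cohen forcing. We prove this in Section \ref{strict}.

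\begin{theorem}\label{true}
Let $\PP$ be atomless and weakly homogeneous. There is a name $\nu$ for a structure in a finite language such that $\PP\times\PP$ forces $\nu[G_0]\cong\nu[G_1]$, while $\PP$ forces that $\nu[G]$ is not isomorphic to any structure in $V$.
\end{theorem}

Unlike Theorems \ref{main} and \ref{dichotomy}, this is not a complete answer. We weaken the homogeneity assumption in Section \ref{strict}, but we do not know whether it can be dropped.

The closest earlier construction is that of Laskowski and Shelah \cite{LS93}, on which Theorem \ref{old}(2) rests. From them we take the idea of obstructing a model of size $\aleph_2$ by finite closures and a free set argument in the style of Kuratowski \cite{Kur51}; see also Hjorth \cite{Hjo02}. What we add is a way to make the obstruction disappear exactly when $\psi$ has a model. Particular complete sentences were already known to gain models of a given size under cardinal-preserving forcing. For instance, a sentence of Malitz has a model of size $\aleph_2$ just when CH fails; see \cite{MS17}. Also, Kaplan and Shelah \cite[Section 4]{KS16} use Martin's axiom to construct atomic models of superstable theories.

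\section{Copies and selection problems}

\subsection{Scott sentences}

Every structure $\A$ has a \emph{canonical Scott sentence} $\sigma_\A\in\LL_{\infty\om}$, whose models are the copies of $\A$. It is computed absolutely, it is the same for all copies of $\A$, and its hereditary cardinality is at most $\aleph_0$ plus the cardinalities of $\A$ and its language (see \cite[Chapter VII]{Bar75} and \cite{URL17}).

If $\A\in W$ is generically presented by $\PP$, and $G$ is generic over $W$, then $\sigma_\A\in W\cap V[G]=V$ by Solovay's argument. For an arbitrary outer model, ``contains a copy of $\A$'' means ``contains a model of $\sigma_\A$.'' We will use Theorem \ref{old}(1) in the following form.

\begin{lemma}\label{aleph1}
Suppose $\A$ is generically presentable and $\sigma_\A$ has hereditary cardinality at most $\aleph_1$ in $V$. Then $V$ contains a copy of $\A$ of cardinality at most $\aleph_1$.
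\end{lemma}

\begin{proof}
The forcing $\Col(\om,\om_1)$ makes $\sigma_\A$ countable. By $\Sigma^1_1$-absoluteness, $\sigma_\A$ has a countable model in each extension by this forcing. Since $\om_2$ is preserved, Theorem \ref{old}(1) applies.
\end{proof}

\subsection{Selection problems}

It is convenient to replace sentences by a combinatorial normal form.

\begin{definition}
A \emph{selection problem} $\X$ of size $\kappa$ consists of pairwise disjoint nonempty sets $X_i\subseteq\kappa$, for $i<\kappa$, and a symmetric irreflexive relation $\perp$ on their union, such that distinct members of the same $X_i$ are always $\perp$-related. A \emph{solution} is a sequence $(x_i)_{i<\kappa}$ with $x_i\in X_i$, no two of whose terms are $\perp$-related.
\end{definition}

\begin{lemma}\label{coding}
For every sentence $\psi\in\LL_{\kappa^+\om}$, there is a selection problem of size $\kappa$ that has a solution in exactly those outer models in which $\psi$ has a model.
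\end{lemma}

\begin{proof}
We may assume that the language is relational, of size at most $\kappa$, and that $\psi$ is written with $\neg$, $\bigwedge$, and $\exists$. Let $\Sigma$ consist of the sentences obtained from atomic formulas and subformulas of $\psi$ by substituting ordinals below $\kappa$ for the free variables.

A \emph{valuation} assigns a truth value to each member of $\Sigma$, and also assigns an instance to each true existential sentence and a conjunct to each false conjunction. We require the following:
\begin{itemize}
\item $\psi$ is true, equality is a congruence, and negation reverses truth values;
\item the conjuncts of a true conjunction are true, and the instances of a false existential sentence are false;
\item the assigned instances are true, and the assigned conjuncts are false.
\end{itemize}
In any outer model, $\psi$ has a model if and only if it has one whose domain is an image of $\kappa$, by the L\"owenheim--Skolem theorem. This happens if and only if there is a valuation.

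Each individual requirement mentions finitely many members of $\Sigma$. For finite $t\subseteq\Sigma$, let $X_t$ be the set of assignments on $t$ that violate no requirement. Let two assignments be $\perp$-related if they disagree somewhere. After reindexing by $\kappa$, we have a selection problem whose solutions correspond to the valuations. The only exception is when some $X_t$ is empty. Then $\psi$ has no model in any outer model, and we use a problem in which $X_0$ and $X_1$ are $\perp$-related singletons.
\end{proof}

The next lemma is a version of Bagaria's characterization of bounded forcing axioms \cite{Bag00}; see \cite{ST21} for arbitrary cardinals. We include the short argument.

\begin{lemma}\label{bfa}
$\BFA_\lambda(\PP)$ fails if and only if there are a condition $p$ and a sentence $\psi\in\LL_{\lambda^+\om}$, with no model in $V$, such that $p$ forces that $\psi$ has a model.
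\end{lemma}

\begin{proof}
Suppose that $p$ and a family of antichains witness the failure. Take a propositional letter for each member of each antichain. Let $\psi$ say that some member of each antichain is chosen, and that any finitely many chosen members have a common extension below $p$. Then $p$ and $\psi$ are as required.

Conversely, suppose $\BFA_\lambda(\PP)$ holds and $p$ forces that $\psi$ has a model. Then $p$ forces that some $(\dot x_i)_{i<\lambda}$ solves the problem given by Lemma \ref{coding}. For each $i$, the nonzero elements among $\neg p$ and the $p\wedge\bv{\dot x_i=x}$, for $x\in X_i$, form a maximal antichain. A filter containing $p$ and meeting these antichains gives a solution in $V$.
\end{proof}

\section{Prescribing the models that contain a copy}\label{construction}

Fix a selection problem $\X\in V$ of size $\kappa$. We define an amalgamation class in which pairs of points carry labels from the sets $X_i$. Every possible label occurs in the limit, so its $\LL_{\infty\om}$-theory favors no solution. However, a limit of size at least $\aleph_2$ will have to prefer one label from each $X_i$ on uncountable sets, and the preferred labels will form a solution.

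\subsection{The amalgamation class}

\begin{definition}
An \emph{$\X$-structure} is a set $M$, partitioned into parts $C$ and $D_i$ for $i<\kappa$, together with:
\begin{itemize}
\item a \emph{color} in $\kappa$ for each point;
\item a \emph{label} $\ell(v,w)=\ell(w,v)\in X_i$ for any two distinct points $v,w$ of the same part $D_i$;
\item a finite set $F(u,v)=F(v,u)\subseteq M$ for any two distinct points $u,v$.
\end{itemize}
We use unary predicates for the parts and colors, binary predicates for the labels, and a ternary predicate for $F$. A subset $B$ is \emph{closed}, written $B\le M$, if $F(u,v)\subseteq B$ for all distinct $u,v\in B$.
\end{definition}

\begin{definition}
Put $D=\bigcup_i D_i$. A set $H\subseteq D$ is \emph{free over} a point $c\in C$ if
\[
c\notin F(v,w)\quad\text{and}\quad v\notin F(c,w)\qquad\text{for all distinct }v,w\in H.
\]
An $\X$-structure is \emph{coherent} if, whenever $H$ is free over some $c\in C$, no two labels of pairs from $H$ are $\perp$-related. Let $\bfK$ be the class of finite coherent $\X$-structures, including the empty one.
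\end{definition}

Coherence need only be checked for finite $H$, and it passes to closed subsets. The class $\bfK$ has $\kappa$ isomorphism types, and these are the same in every outer model.

\begin{lemma}\label{ap}
Suppose $B_0,B_1\in\bfK$, and $B=B_0\cap B_1$ is a common closed substructure. Then $B_0\cup B_1$ can be made into a member of $\bfK$ in which $B_0$ and $B_1$ are closed.
\end{lemma}

\begin{proof}
Call a pair \emph{mixed} if it has one point in $B_0\setminus B$ and the other in $B_1\setminus B$. For mixed pairs, put $F(u,v)=B_0\cup B_1$, and choose any label if one is needed.

Let $H$ be free over $c$, with at least two elements. A mixed pair $v,w\in H$ would give $c\in F(v,w)$. A mixed pair $c,w$ with $w\in H$ would give $v\in F(c,w)$ for the other points $v$ of $H$. So $\{c\}\cup H$ contains no mixed pair. It therefore lies in $B_0$ or in $B_1$, and both are coherent.
\end{proof}

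\begin{definition}
A \emph{limit} is a coherent $\X$-structure $\M$ such that:
\begin{enumerate}
\item every finite subset is contained in a finite closed subset;
\item if $B\le\M$ is finite and $B\le B'\in\bfK$, then $B'$ embeds over $B$ onto a closed subset of $\M$.
\end{enumerate}
\end{definition}

Being a limit is expressed by a sentence of $\LL_{\kappa^+\om}$ in $V$. The isomorphisms between finite closed subsets of two limits form a back-and-forth system. So the copies of a limit are exactly the limits. In any model where $\kappa$ is countable, Lemma \ref{ap} and Fra\"iss\'e's construction give a countable limit.

Applying (2) with $B$ empty, we see that every color occurs in $C$ and in each $D_i$. Hence all these parts have cardinality at least $|\kappa|$.

\subsection{From a solution to a limit}

\begin{proposition}\label{existence}
If an outer model $W$ contains a solution of $\X$, then it contains a limit of cardinality $|\kappa|$.
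\end{proposition}

\begin{proof}
Work in $W$, and fix a solution $(x_i)_{i<\kappa}$. We build the limit together with some bookkeeping that is not part of the structure. A \emph{support function} on an $\X$-structure $M$ assigns to each point $u$ a finite set $s(u)\subseteq M$ such that:
\begin{enumerate}
\item[(a)] $u\in s(u)$, and $v\in s(u)$ implies $s(v)\subseteq s(u)$;
\item[(b)] $s(u)$ is closed and coherent;
\item[(c)] if $u$ and $v$ are \emph{unrelated}, meaning that $u\notin s(v)$ and $v\notin s(u)$, then $F(u,v)=s(u)\cup s(v)$; if they also lie in the same $D_i$, then $\ell(u,v)=x_i$.
\end{enumerate}
Every union of supports is closed. Indeed, a related pair from such a union lies in one of the supports, and unrelated pairs are covered by (c). So a structure with a support function satisfies clause (1) in the definition of a limit.

\medskip
\emph{Claim.} A structure with a support function is coherent.
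\medskip

Let $H$ be finite and free over $c$, and put $K=\{c\}\cup H$. If $K\subseteq s(u)$ for some $u\in K$, we are done by (b). Assume otherwise. We show that any two points of $H$ are unrelated. By (c), all labels on $H$ then come from the solution, as required.

Suppose $v\in s(v')$ for distinct $v,v'\in H$. Choose $u\in K$ with $v'\in s(u)$ and with $s(u)$ maximal under inclusion. Then $v,v'\in s(u)$. There is some $w\in K\setminus s(u)$. Every such $w$ is unrelated to $u$, since $u\in s(w)$ would give $s(u)\subsetneq s(w)$. Hence $s(u)\subseteq F(u,w)$ for every such $w$. There are three cases.
\begin{itemize}
\item If $u=c$, then $w\in H$, $w\ne v$, and $v\in F(c,w)$.
\item If $u\in H$ and $c\notin s(u)$, take $w=c$. Then $F(c,u)$ contains both $v$ and $v'$, one of which differs from $u$.
\item If $u\in H$ and $c\in s(u)$, then $w\in H$ and $c\in F(u,w)$.
\end{itemize}
Each case contradicts freeness. This proves the claim.

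\medskip
Now suppose that $M$ has a support function, $B\le M$ is finite, and $B\le B'\in\bfK$, where $B'\cap M=B$. The set $\bar B=\bigcup_{u\in B}s(u)$ is closed, and it belongs to $\bfK$ by the claim. Use Lemma \ref{ap} to amalgamate $\bar B$ and $B'$ over $B$, obtaining $B''$. Add the points of $B'\setminus B$ to $M$, and give each of them the support $B''$. On pairs from $B''$, use the structure of $B''$. The remaining pairs consist of a new point and a point of $M\setminus\bar B$. They are unrelated, and we define $F$ and $\ell$ on them by (c).

The enlarged structure satisfies (a)--(c), and $B'$ is closed in it. Nothing has changed on old points or pairs, so closed sets stay closed. Unions of chains of such extensions again have support functions. A structure of cardinality at most $|\kappa|$ presents at most $|\kappa|$ extension problems, up to isomorphism. Starting from the empty structure and solving all current problems in each of $\om$ rounds, we obtain a limit of cardinality $|\kappa|$.
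\end{proof}

\subsection{From a limit to a solution}

\begin{proposition}\label{extraction}
If an outer model $W$ contains a limit, and $|\kappa|\ge\aleph_2$ in $W$, then $W$ contains a solution of $\X$.
\end{proposition}

\begin{proof}
Work in $W$, and fix a limit. Its parts all have cardinality at least $\aleph_2$.

\medskip
\emph{Claim.} If $Y,Y'\subseteq D$ have cardinality $\aleph_1$, then there are uncountable $Z\subseteq Y$ and $Z'\subseteq Y'$ such that $Z\cup Z'$ is free over some $c\in C$.
\medskip

Choose $c\in C$ outside all the sets $F(v,w)$ with $v,w\in Y\cup Y'$. Shrink $Y$ and $Y'$ to uncountable sets for which $(F(c,v))_{v\in Y}$ and $(F(c,v))_{v\in Y'}$ are $\Delta$-systems, and delete the points of the two roots. Each remaining point lies in $F(c,v)$ for at most two remaining $v$. So the graph on $Y\cup Y'$ that joins $v$ to the points of $F(c,v)$ is locally finite, and its components are countable. Choose $\aleph_1$ points from each of $Y$ and $Y'$ by recursion, always in a new component. This proves the claim.

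\medskip
By the claim, each $D_i$ has a subset $Z_i$ of cardinality $\aleph_1$ that is free over some point. Distinct members of $X_i$ are $\perp$-related, so by coherence all pairs from $Z_i$ have the same label $x_i$. Given $i\ne j$, apply the claim again, to $Z_i$ and $Z_j$. We get a set, free over some point, on which both $x_i$ and $x_j$ occur as labels. By coherence they are not $\perp$-related. Thus $(x_i)_{i<\kappa}$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\X$ be the problem given by Lemma \ref{coding}, and let $\M$ be a limit in an extension where $\kappa$ is countable. Then $\M$ is generically presented in size $\aleph_0$ by $\Col(\om,\kappa)$. We first check the equivalence for $\M$.

Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{extraction}. If $\psi$ has a model in $W$, then (2) holds by Proposition \ref{existence}. If $\kappa$ is countable in $W$, then (2) holds by Fra\"iss\'e's construction. If $|\kappa|=\aleph_1$ in $W$, then $\Col(\om,\kappa)$ preserves $\om_2^W$, and (2) follows from Theorem \ref{old}(1) applied over $W$.

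To make the language finite, let
\[
\B=(\kappa;\ <,\ \{(i,x):x\in X_i\},\ \perp).
\]
Form $\A$ from the disjoint union of $\B$ and $\M$, with a predicate for $\B$, by turning each $\kappa$-indexed family of predicates of $\M$ into one relation with an extra argument in $\B$. Every ordinal below $\kappa$ is $\LL_{\infty\om}$-definable in $\B$, and every copy of $\B$ is isomorphic to $\B$ in the model where it lives. So the copies of $\A$ in $W$ are, up to isomorphism, the structures formed in this way from the limits in $W$. Hence the equivalence holds for $\A$ as well.

Finally, suppose $\kappa$ has been made countable. A copy of $\A$ computes one of $\B$. Conversely, relative to a copy of $\B$ with domain $\om$, membership in $\bfK$ is decidable and the amalgams of Lemma \ref{ap} can be computed. Fra\"iss\'e's construction is then effective, and it produces a copy of $\A$.
\end{proof}

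\section{Generic presentability and forcing axioms}\label{axioms}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Assume (2), and suppose $\PP\restriction p$ presents $\A$ in size $\lambda$. In the extension, $\sigma_\A$ has hereditary cardinality at most $|\lambda|$, and $|\lambda|<|\mu|$. So its hereditary cardinality in $V$ is less than $\mu$. If $\lambda\le\aleph_1$, then $\mu=\aleph_2$, and Lemma \ref{aleph1} gives a copy in $V$. If $\lambda\ge\aleph_2$, then $\sigma_\A\in\LL_{\lambda^+\om}$, and $p$ forces that it has a model. By Lemma \ref{bfa}, it has a model in $V$.

Now suppose (2) fails. If some $p$ forces $|\mu|=|\lambda|$, put $\kappa=\mu$, and let $\psi$ be a propositional sentence describing an injection of $\mu$ into $\lambda$. Otherwise $\lambda\ge\aleph_2$ and $\BFA_\lambda(\PP)$ fails; put $\kappa=\lambda$, and take $p$ and $\psi$ from Lemma \ref{bfa}. In both cases $\kappa\ge\aleph_2$, the sentence $\psi$ has no model in $V$, and $p$ forces that $\psi$ has a model and $|\kappa|=|\lambda|$. The structure given by Theorem \ref{main} therefore refutes (1).
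\end{proof}

\begin{proof}[Proof of Corollary \ref{every}]
Put $\kappa=\max(\aleph_2,2^{|\PP|})$. There is a propositional sentence $\psi\in\LL_{\kappa^+\om}$ describing a filter on $\PP$ that meets every dense set in $V$. It has a model in every extension by $\PP$, but none in $V$. Apply Theorem \ref{main}.
\end{proof}

A ccc forcing preserves cardinals, and for such a forcing the bound on antichains in $\BFA_\lambda$ is no restriction. Also, Martin's axiom for Cohen forcing and $\lambda$ dense sets holds if and only if $\lambda<\operatorname{cov}(\mathrm{meager})$ (see \cite{BJ95}). So Theorem \ref{dichotomy} gives the following.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Cohen forcing generically presents in size $\lambda$ a structure with no copy in $V$ if and only if $\lambda\ge\max(\aleph_2,\operatorname{cov}(\mathrm{meager}))$.
\item For $\lambda\ge\aleph_2$, Martin's axiom $\mathsf{MA}_\lambda$ holds if and only if every structure generically presented in size $\lambda$ by a ccc forcing has a copy in $V$.
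\end{enumerate}
\end{corollary}

Slaman asked whether a structure that is generically Muchnik reducible to a structure $\B\in L$ must have a copy in $L$. By \cite{KMS16}, it must if $\B$ has size at most $\aleph_1$ in $L$, and it need not if $\B$ has size $\aleph_2$. We can now give a counterexample for which any new real supplies a copy. It is an analogue of the structures of Slaman \cite{Sla98} and Wehner \cite{Weh98}, which have copies in exactly the nonzero Turing degrees.

\begin{corollary}
There is a structure $\A$, generically Muchnik equivalent to a structure of size $\aleph_2$ in $L$, that has no copy in $L$ but has a copy in every outer model of $L$ containing a nonconstructible real.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} over $L$, with $\kappa=\aleph_2$ and with $\psi$ describing a subset of $\om$ that differs from each constructible one.
\end{proof}

\section{Isomorphisms without collapsing}\label{strict}

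The limits built in Section \ref{construction} remember the solution used to build them, so the copies in different extensions need not be isomorphic. Theorem \ref{true} requires another structure. We will build $\U[G]$ so that mutual genericity of two filters provides an isomorphism between their structures, but no two distinct generic filters in $V[G]$, one of them $G$ itself, have isomorphic structures there.

Let $\BB$ be the Boolean completion of an atomless forcing $\PP$, and let $\BB_2$ be the completion of $\PP\times\PP$. We regard generic filters as ultrafilters on these algebras. Elements $c,u\in\BB$ determine an element $c\times u\in\BB_2$. The nonzero elements of this form are called \emph{rectangles}; they are dense. We write $b\mapsto b^*$ for the automorphism of $\BB_2$ exchanging the coordinates.

\subsection{Covers}

The next definition imitates a covering space of the graph in which mutually generic filters are adjacent.

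\begin{definition}
A \emph{cover} is a set $S$ with elements $a_s\in\BB$ and $b_{st}\in\BB_2$, for $s,t\in S$, such that $b_{ts}=b_{st}^*$ and, for each $s$, the elements $b_{st}$ are pairwise disjoint with join $a_s\times 1$. A \emph{morphism} of covers is a map $\varphi$ satisfying $a_s\le a_{\varphi(s)}$ and $b_{st}\le b_{\varphi(s)\varphi(t)}$.
\end{definition}

Note that $b_{st}\le a_s\times a_t$. For generic $G$, put $S[G]=\{s:a_s\in G\}$. A morphism from $S$ to $S'$ maps $S[G]$ into $S'[G]$.

Let $\theta=|\BB_2|$. The structure $\U[G]$ has a sort $S[G]$ for each cover $S\in V$ whose underlying set is contained in $\theta$, and a function for each morphism in $V$ between such covers. Every cover constructed below has size at most $\theta$, and we identify it with one on this list.

\begin{lemma}\label{invariant}
If $G\times H$ is generic, then $\U[G]\cong\U[H]$ in $V[G\times H]$.
\end{lemma}

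\begin{proof}
Send $s\in S[G]$ to the unique $t$ with $b_{st}\in G\times H$. Then $t\in S[H]$. Since $b_{ts}=b_{st}^*$, the same rule for $H\times G$ gives the inverse map. These bijections commute with all morphisms.
\end{proof}

We need two ways to construct covers. A cover $T$ with a distinguished root $r$ is a \emph{tree} if the pairs $\{s,t\}$ with $b_{st}\ne0$ are the edges of a graph-theoretic tree on $T$, and if, for each $t\ne r$ with parent $t^-$, the element $b_{t^-t}$ is a rectangle of the form $c\times a_t$.

\begin{lemma}\label{unfold}
Let $S$ be a cover. Suppose we are given the levels $\le n$ of a tree, and a map $\varphi$ from them into $S$ satisfying the inequalities of a morphism. Then these levels can be continued to a tree $T$ on which $\varphi$ extends to a morphism. For $n=0$, it is enough to be given a root $r$ with $0\ne a_r\le a_{\varphi(r)}$.
\end{lemma}

\begin{proof}
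We add one level at a time. Let $t$ be on the last level. Remove $b_{tt^-}$ from $a_t\times1$, removing nothing if $t$ is the root. Partition what remains into rectangles, each below some $b_{\varphi(t)s}$. For each such rectangle $c\times u\le b_{\varphi(t)s}$, add a child $t'$ of $t$ with
\[
a_{t'}=u,\qquad b_{tt'}=c\times u,\qquad b_{t't}=u\times c,\qquad \varphi(t')=s.
\]
Since $c\ne0$, we have $u\le a_s$. So the inequalities continue to hold.
\end{proof}

The second construction counts crossings of edges modulo $2$. Let $T$ be a tree. Let $\Delta$ be a set of pairs $(t,d)$ with $t\ne r$ and $0\ne d\le b_{t^-t}$, where the elements $d$ paired with any one $t$ are disjoint. The cover $T^\Delta$ consists of the pairs $(s,\xi)$ with $s\in T$ and $\xi\subseteq\Delta$ finite. We put $a_{(s,\xi)}=a_s$ and
\begin{align*}
b_{(t^-,\xi)(t,\,\xi\triangle\{(t,d)\})}&=d\qquad\text{for }(t,d)\in\Delta,\\
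b_{(t^-,\xi)(t,\xi)}&=b_{t^-t}\setminus\textstyle\bigvee\{d:(t,d)\in\Delta\}.
\end{align*}
The values in the reverse direction are given by $*$, and all other values are $0$.

The projection $T^\Delta\to T$ is a morphism. Suppose also that $\Delta'\subseteq\Delta$ is a nonempty set of pairs with the same first coordinate $t$, and that $d'$ is the join of their second coordinates. Then there is a morphism
\begin{equation}\label{parity}
T^\Delta\to T^{\{(t,d')\}},
\end{equation}
which sends $(s,\xi)$ to $(s,\emptyset)$ if $|\xi\cap\Delta'|$ is even, and to $(s,\{(t,d')\})$ if it is odd.

\subsection{Distinct generics}

\begin{proposition}\label{distinct}
Let $G$ be generic over $V$, and let $G'\in V[G]$ be another $V$-generic filter on $\BB$. Then $\U[G']\not\cong\U[G]$ in $V[G]$.
\end{proposition}

\begin{proof}
Suppose not. Then there are disjoint nonzero $q,u_*\in\BB$ such that $q$ forces that $G'$ is $V$-generic, that $u_*\in G'$, and that $f\colon\U[G']\to\U[G]$ is an isomorphism. All trees below are built in $V$ and have $a_r=u_*$. Their roots therefore belong to $\U[G']$, and root-preserving morphisms preserve the images of the roots under $f$. We will build a tree in which $f(r)$ can have no finite height.

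Fix a tree $T$. For $\Delta$ as above, let $\xi_\Delta$ be the second coordinate of $f(r,\emptyset)$ in $T^\Delta$. This is a finite subset of $\Delta$. For $0\ne d\le b_{t^-t}$, put
\[
\epsilon_t(d)=|\xi_{\{(t,d)\}}|\in\{0,1\}.
\]
Since $f$ commutes with the morphism (\ref{parity}), the condition $q$ forces, in the notation used there, that
\begin{equation}\label{count}
\epsilon_t(d')\equiv|\xi_\Delta\cap\Delta'|\pmod 2.
\end{equation}
Call a rectangle $c\times u\le b_{t^-t}$ \emph{null for $t$} if $q\wedge u$ forces $\epsilon_t(c\times u)=0$. This includes the case $q\wedge u=0$.

\medskip
\emph{Claim.} The rectangles that are null for $t$ are dense below $b_{t^-t}$.
\medskip

Suppose no rectangle below $c\times u$ is null for $t$. Then $u\le q$. Choose disjoint nonzero $c_k\le c$, for $k<\om$. For each $k$, define by transfinite recursion
\[
u^k_\alpha=u\setminus\bigvee_{\beta<\alpha}v^k_\beta,
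\qquad
v^k_\alpha=u^k_\alpha\wedge\bv{\epsilon_t(c_k\times u^k_\alpha)=1},
\]
stopping when $u^k_\alpha=0$. Before that stage, $v^k_\alpha\ne0$, since $c_k\times u^k_\alpha$ is not null. So the recursion does stop. The elements $v^k_\alpha$ partition $u$, and $u^k_\alpha=\bigvee_{\beta\ge\alpha}v^k_\beta$.

Let $\Delta$ consist of all the pairs $(t,c_k\times v^k_\alpha)$, and take a generic $G$ containing $u$. For each $k$, some $v^k_\alpha$ is in $G$, so $\epsilon_t(c_k\times u^k_\alpha)=1$. By (\ref{count}), $\xi_\Delta$ contains a pair $(t,c_k\times v^k_\beta)$. This holds for every $k$, although $\xi_\Delta$ is finite. The claim is proved.

\medskip
We now build trees $T_n$, with roots $r_n$, such that:
\begin{enumerate}
\item[(i)] $T_{n+1}$ and $T_n$ have the same levels $\le n$, and there is a morphism $T_{n+1}\to T_n$ that is the identity on those levels;
\item[(ii)] $q$ forces that $f(r_n)$ has height greater than $n$.
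\end{enumerate}
A morphism of trees sends neighbors to neighbors. So if it preserves the root, it does not increase heights.

Obtain $T_0$ by applying Lemma \ref{unfold} to the one-point cover with $a=1$ and $b=1$. As $q$ forces $u_*\notin G$, it forces $r_0\notin T_0[G]$, and (ii) holds.

Given $T_n$, choose for each $t$ on level $n+1$ a partition of $b_{t^-t}$ into rectangles $d$ that are null for $t$. Let $\Delta$ consist of all the resulting pairs $(t,d)$. Map the levels $\le n$ of $T_n$ into $T_n^\Delta$ by $s\mapsto(s,\emptyset)$. Lemma \ref{unfold} extends this map to a morphism $\varphi\colon T_{n+1}\to T_n^\Delta$. Composing with the projection gives (i).

To check (ii), let $G$ be generic with $q\in G$, and put $t=f(r_n)$ and $t'=f(r_{n+1})$. Then $\varphi(t')=(t,\xi_\Delta)$. Suppose $t'$ has height at most $n+1$. Since $t$ has height greater than $n$, both have height $n+1$, and the parent of $t'$ is $t^-$. Thus
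\[
0\ne b_{t^-t'}\le b_{(t^-,\emptyset)(t,\xi_\Delta)}.
\]
The rectangles chosen for $t$ have join $b_{t^-t}$. It follows that $\xi_\Delta=\{(t,c\times u)\}$ for one of these rectangles, and that $b_{t^-t'}\le c\times u$. By (\ref{count}), $\epsilon_t(c\times u)=1$. On the other hand, $T_{n+1}$ is a tree, so $a_{t'}\le u$; and $a_{t'}\in G$ because $t'\in T_{n+1}[G]$. Hence $q\wedge u\in G$. This contradicts the nullity of $c\times u$, and (ii) follows.

Finally, let $T_\om$ be the tree whose levels $\le n$ are those of $T_n$, for every $n$. It has a root-preserving morphism to each $T_n$: send a vertex of height $k$ to its image under the composite $T_m\to T_n$, for any $m\ge k,n$. By (ii), $q$ forces that the image under $f$ of the root of $T_\om$ has height greater than every $n$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
We use only the following consequence of the hypotheses.
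\begin{itemize}
\item[$(\dagger)$] For every $p$, some condition below $p$ forces that $V[G]$ contains a $V$-generic filter $G'\ne G$ with $p\in G'$.
\end{itemize}
To verify it, take disjoint nonzero $p_0,p_1\le p$ and an automorphism $\pi$ with $\pi(p_0)\wedge p_1\ne0$. If $G$ contains $\pi(p_0)\wedge p_1$, then $G'=\pi^{-1}[G]$ is as required.

Let $\nu$ name $\U[G]$. By Lemma \ref{invariant}, $\PP\times\PP$ forces $\nu[G_0]\cong\nu[G_1]$. Suppose some $p$ forces $\nu[G]\cong\M$, where $\M\in V$. Take $G$ and $G'$ as in $(\dagger)$. Since $V[G']\subseteq V[G]$, both $\U[G]$ and $\U[G']$ are isomorphic to $\M$ in $V[G]$. This contradicts Proposition \ref{distinct}.

To make the language finite, replace functions by their graphs and index the predicates by a well-ordered sort, as in the proof of Theorem \ref{main}. This does not change which of the structures $\U[G]$ are isomorphic in a given model, so the same argument applies.
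\end{proof}

Property $(\dagger)$ also holds for the product of any forcing with Cohen forcing. It can fail for rigid forcings, which leaves the following open.

\begin{question}
Does the conclusion of Theorem \ref{true} hold for every atomless forcing?
\end{question}

\end{document}
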